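\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\DeclareMathOperator{\p}{\mathbb{P}}
\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\dW}{d_{\mathrm W}}

\begin{document}
\title[Normal approximation of subgraph counts with given degrees]{Normal approximation of subgraph counts and other polynomial statistics in uniform simple graphs with given vertex degrees}
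\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polynomials of bounded degree in the edge indicators of the uniform simple graph with a given degree sequence. For every such statistic we prove a finite sample Wasserstein bound for normal approximation, and bounds on all cumulants, of the same form as for independent edges. It suffices that the $\De$ largest degrees, where $\De$ is the maximum degree, carry a small constant fraction of the total degree, or that the sequence is dense and tame. We deduce (i) the Ruci\'nski criterion and the Barbour--Karo\'nski--Ruci\'nski rate for every connected subgraph other than a star, for irregular sequences of comparable, growing degrees, from sparse to dense, and (ii) a necessary and sufficient condition for normality of the triangle count which allows heavy-tailed degrees. The proofs rest on a decomposition of polynomials along switchings and do not use the configuration model.
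\end{abstract}

\maketitle

\section{Introduction}

The \emph{uniform simple graph} with given degrees is the usual null model for deciding whether a small pattern occurs unexpectedly often in a network \cite{FLNU}. The decision is commonly based on a standardized count, and so relies on a normal approximation. In the binomial random graph $G(n,p)$ this approximation is well understood. Ruci\'nski \cite{Ru} showed that the number of copies of a fixed graph $H$ is asymptotically normal if and only if $np^{m(H)}\to\infty$ and $n^2(1-p)\to\infty$, where $m(H)=\max_{F\subset H}e(F)/v(F)$. Barbour, Karo\'nski and Ruci\'nski \cite{BKR} obtained the corresponding error bound by Stein's method. McKay \cite{McK10} drew attention to the lack of distributional results when the degrees are prescribed.

\medskip
The setting is the following. Let $\bm d=(d_i)_{i=1}^n$ be a graphical sequence of positive integers, with sum $N$ and maximum $\De$. Let $G$ be uniform among the simple graphs on $[n]$ with these degrees. For a pair $e$ of vertices, let $A_e$ indicate that $e$ is an edge of $G$, and put $A_F=\prod_{e\in F}A_e$ for a set $F$ of pairs. We consider statistics
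\begin{equation}\label{X}
X=\sum_{1\le|F|\le k}t_FA_F,
\end{equation}
with $k$ fixed and arbitrary real coefficients. Subgraph counts, weighted subgraph counts and numbers of components of a given shape all have this form.

\medskip
Earlier normal approximations for irregular sequences pass through the configuration model. Barbour and R\"ollin \cite{BR} gave a Wasserstein bound for local statistics of the multigraph. Janson \cite{J20} proved central limit theorems for the simple graph. They cover components when the degrees have a finite second moment, and copies of trees when all moments are bounded. Imai \cite{Imai} obtained the first finite sample bounds for the simple graph, for isolated edges and isolated 2-stars, and proposed subgraph counts as a further problem. The transfer to simple graphs in \cite{J20,Imai} uses a probability of simplicity that stays away from zero. This excludes both infinite variance and growing average degree.

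Outside that regime, central limit theorems are available for regular graphs: see \cite{MWW,GW} for small degrees, Gao \cite{Gao} for triangles with $d=O(\sqrt n)$, and Sah and Sawhney \cite{SS} for the dense case. For irregular sequences, the results we know concern subgraph probabilities, means and concentration \cite{McK81,GO,BH,CDS,IM,GHSS}, or Poisson approximation of a slowly growing number of triangles \cite{CDG}. The analogous model with independent edges is treated in \cite{ZFH}.

\medskip
In this paper we show that fixing the degrees preserves the normal approximation bound that holds for independent edges. Put $\pi_{uv}=\min\{1,d_ud_v/N\}$, $\pi_F=\prod_{e\in F}\pi_e$, and
\begin{equation}\label{muQ}
\mu=\sum_F|t_F|\pi_F,\qquad Q=\max_{S\ne\varnothing}\sum_{F\supset S}|t_F|\pi_{F\setminus S}.
\end{equation}
These are the parameters used by Kim and Vu \cite{KV}: $\mu$ measures the size of $X$, and $Q$ the effect of a few edges on it. With $\si^2=\Var X$, we prove (Theorem \ref{general}) that
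\[
\dW\Big(\frac{X-\e X}{\si},\,\mathcal N(0,1)\Big)\le C\,\frac{\mu Q^2}{\si^3},\qquad |\kappa_r(X)|\le C_r\,\mu Q^{r-1}.
\]
This holds whenever the $\De$ largest degrees sum to at most $N/2000$, and also for all dense sequences that are tame in the sense of \cite{BH}. No moment condition is imposed.

Combined with a general lower bound on the variance (Theorem \ref{lower}), this has two main consequences. For irregular sequences of comparable, growing degrees, the criterion of \cite{Ru} and the rate of \cite{BKR} hold for every connected $H$ other than a star, from sparse to dense graphs (Theorem \ref{rucinski}). For \emph{any} sequence with $\De^2\le N/2000$, the triangle count is asymptotically normal if and only if $\sum_id_i^2/N\to\infty$ (Theorem \ref{triangles}).

\medskip
Our tool is a decomposition of a polynomial into a constant, terms that change sign under a switching, and a negligible remainder. It gives an integration by parts formula that can be applied to its own output. In the sparse case the decomposition comes from a contraction in a weighted $\ell^1$ norm. In the dense case it comes from a Newton iteration around the $\be$-model.

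Several ingredients have precedents. Switching estimates for subgraph probabilities go back to \cite{McK81}, and are iterated in \cite{Gao,LW}. Switchings are combined with Stein's method in \cite{Joh,BR,Imai}, and are used for integration by parts on regular graphs in \cite{BHKY}. The final step of our Stein argument follows the pattern of \cite{BKR}, and the cumulant bound has the shape familiar from dependency graphs \cite{J88,Fer}.

\subsection{Organization}
Section \ref{stein} states the decomposition and derives the general bounds from it. Section \ref{variance} bounds the variance from below. Section \ref{counts} applies both results to subgraph counts, and Section \ref{concluding} discusses what remains open. The deferred proofs are in Appendices \ref{appS}--\ref{appV}.

\subsection{Notation and conventions}
A \emph{pair} is a two-element subset of $[n]$. A set of pairs is identified with a graph without isolated vertices, with vertex set $V(F)$. We write $\dW$ for the Wasserstein distance and $\kappa_r(X)$ for the $r$th cumulant. The joint cumulant of $P$ and $r$ copies of $X$ is $\kappa(P,X^{(r)})$. A sequence of random variables is \emph{asymptotically normal} if the variances are eventually positive and the standardized variables converge in law to $\mathcal N(0,1)$. The positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

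\section{Stein's method for polynomials in the edge indicators}\label{stein}

Let $J$ be the sum of the $\De$ largest degrees, as in \cite{GO}.

\begin{cond}\label{cond}
One of the following holds.
\begin{itemize}
\item[(S)] $J\le N/2000$.
\item[(T)] For a fixed $\delta>0$, there are $\lambda_i>0$ such that the numbers $p_{ij}=\lambda_i\lambda_j/(1+\lambda_i\lambda_j)$, $i\ne j$, lie in $[\delta,1-\delta]$ and satisfy $\sum_{j\ne i}p_{ij}=d_i$ for all $i$.
\end{itemize}
\end{cond}

Since $J\le\De^2$, (S) holds if $\De^2\le N/2000$. It also holds for large $n$ whenever the empirical degree distributions are uniformly integrable, since then $\De=o(n)$ and hence $J=o(n)$. Condition (T) is the tameness of \cite{BH}. The graph with independent edges of probabilities $p_{ij}$ is the \emph{$\be$-model}.

\medskip
A \emph{cycle} is a quadruple $\ga=(a,b,x,y)$ of distinct vertices. In set operations it stands for $\{ab,bx,xy,ya\}$. Put
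\[
I_\ga=A_{ab}A_{xy}(1-A_{bx})(1-A_{ya}),\qquad R_\ga=I_\ga-(1-A_{ab})(1-A_{xy})A_{bx}A_{ya}.
\]
Let $G^\ga$ be $G$ with the status of these four pairs reversed. On $\{R_\ga\ne0\}$, the switching $G\mapsto G^\ga$ is an involution that preserves the degrees and changes the sign of $R_\ga$. Hence, for every function $g$,
\begin{equation}\label{switch}
\e[R_\ga g(G)]=\e\big[I_\ga\big(g(G)-g(G^\ga)\big)\big].
\end{equation}
This vanishes if $g$ is \emph{free of $\ga$}, that is, does not depend on the pairs of $\ga$.

Polynomials in the $A_e$ are taken to be multilinear, with products reduced by $A_e^2=A_e$. Define a linear operator $D_\ga$ by
\begin{equation}\label{D}
D_\ga A_F=\big(1_{F\cap\ga\subset\{ab,xy\}}-1_{F\cap\ga\subset\{bx,ya\}}\big)A_{F\setminus\ga}.
\end{equation}
Then $D_\ga X$ is free of $\ga$, and it equals $X(G)-X(G^\ga)$ when $I_\ga=1$. For $P=\sum_Fu_FA_F$ and $\al\in[3,4]$, let
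\[
P^*=\sum_F|u_F|A_F,\qquad \|P\|_\al=\sum_F|u_F|\al^{|F|}\pi_F.
\]
Put $L=\lfloor N^{1/3}\rfloor$. Under (S), we call $P$ \emph{admissible} if its degree is at most $2L$. Under (T), we call it admissible if its degree is bounded by a constant, on which all other constants may depend.

\begin{prp}\label{decomp}
Assume Condition \ref{cond}. Let $K\ge1$ and $\al\in[3,4]$, and let $N$ be sufficiently large. Every admissible $P$ satisfies $\e P^*\le C\|P\|_\al$, and on the graphs with degree sequence $\bm d$ it can be written as
\begin{equation}\label{dec}
P=c_P+\sum_\ga R_\ga h_\ga+\mE .
\end{equation}
Here $c_P$ is a constant, each $h_\ga$ is a polynomial free of $\ga$, and
\begin{equation}\label{decb}
\sum_{\ga=(a,b,x,y)}\pi_{ab}\pi_{xy}\|h_\ga\|_\al\le C\|P\|_\al,\qquad \e|\mE|\le CN^{-K}\|P\|_\al .
\end{equation}
The $h_\ga$ have degree at most $L$ under {\rm(S)}, and bounded degree under {\rm(T)}. The constants depend only on $K$ and, under {\rm(T)}, on $\delta$ and the degree of $P$.
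\end{prp}

The proof is in Appendices \ref{appS} and \ref{appT}. By \eqref{switch} and \eqref{dec}, for every function $\varphi$,
\begin{equation}\label{ibp}
\cov(P,\varphi(X))=\sum_\ga\e\big[I_\ga h_\ga\big(\varphi(X)-\varphi(X-D_\ga X)\big)\big]+\cov(\mE,\varphi(X)).
\end{equation}
Taylor expansion of $\varphi$ produces the polynomials
\[
P_m=\sum_\ga I_\ga h_\ga(D_\ga X)^m,\qquad m\ge1,
\]
which are again admissible for fixed $m$ and large $N$.

\begin{lem}\label{mult}
For $3\le\be<\al\le4$ and fixed $m\ge1$,
\[
\|P_m\|_\be+\sum_\ga\e\big[I_\ga|h_\ga||D_\ga X|^m\big]\le CQ^m\|P\|_\al .
\]
\end{lem}

\begin{proof}
Let $T$ be a set of pairs disjoint from $\ga$. Only sets $F$ meeting $\ga$ contribute to $D_\ga X$. Group them according to the nonempty set $S=F\cap(T\cup\ga)$, for which there are at most $(|T|+5)^k$ choices. By \eqref{muQ},
\[
\|A_T(D_\ga X)^*\|_\be\le\be^k(|T|+5)^kQ\,\|A_T\|_\be .
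\]
Apply this $m$ times. The resulting power of $|T|$ is absorbed by $(\al/\be)^{|T|}$, so
\[
\big\|h_\ga^*\big((D_\ga X)^*\big)^m\big\|_\be\le CQ^m\|h_\ga\|_\al .
\]
Multiplication by $I_\ga^*$ contributes a factor at most $C\pi_{ab}\pi_{xy}$. Now sum over $\ga$, using \eqref{decb} and the first assertion of Proposition \ref{decomp}.
\end{proof}

\begin{thm}\label{general}
Assume Condition \ref{cond}. Let $X$, $\mu$ and $Q$ be as in \eqref{X} and \eqref{muQ}.
\begin{itemize}
\item[a.] For every $r\ge1$, $|\kappa_r(X)|\le C\mu Q^{r-1}$.
\item[b.] If $\si^2=\Var X>0$ and $W=(X-\e X)/\si$, then
\[
\dW(W,\mathcal N(0,1))\le C\,\frac{\mu Q^2}{\si^3}.
\]
\end{itemize}
The constants depend only on $k$, on $r$ in {\rm(a)}, and on $\delta$ under {\rm(T)}.
\end{thm}

\begin{proof}
Since $|t_F|\le Q$ and $n\le N$, we have $|X|\le N^{2k}Q$ and $\si\le N^{2k}Q$. Also $Q\le N^k\mu$ and $\|X\|_4\le4^k\mu$. Both claims are therefore trivial for bounded $N$, and we take $N$ large.

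(a) We prove by induction on $r\ge0$ that
\begin{equation}\label{mixed}
|\kappa(P,X^{(r)})|\le C\|P\|_\al Q^r
\end{equation}
for all admissible $P$ and all $\al\in(3,4]$, with $C$ allowed to depend on $\al$. The case $r=0$ is in Proposition \ref{decomp}. Let $r\ge1$, and decompose $P$ with $K=2kr$. By \eqref{switch},
\[
\e\big[(P-c_P-\mE)e^{sX}\big]=\sum_{m\ge1}\frac{(-1)^{m-1}s^m}{m!}\e\big[P_me^{sX}\big].
\]
Divide by $\e e^{sX}$, and recall that $\e[Ye^{sX}]/\e e^{sX}=\sum_j\kappa(Y,X^{(j)})s^j/j!$ near $s=0$. Comparing coefficients gives
\[
\kappa(P,X^{(r)})=\kappa(\mE,X^{(r)})+\sum_{m=1}^r(-1)^{m-1}\binom rm\kappa(P_m,X^{(r-m)}).
\]
The first term is at most $C\e|\mE|(N^{2k}Q)^r\le C\|P\|_\al Q^r$ in absolute value. For the others, use the induction hypothesis with some $\be\in(3,\al)$, and Lemma \ref{mult}. This proves \eqref{mixed}, and the choice $P=X$ gives (a).

(b) By Stein's lemma \cite[Lemma 2.4]{CGS}, it suffices to bound $\e[f'(W)-Wf(W)]$ for functions $f$ with $|f|\le2$, $|f'|\le1$ and $f'$ 2-Lipschitz. Decompose $P=X$ with $\al=4$ and $K=4k$. Put $\Gamma=P_1$, so that $\|\Gamma\|_{7/2}\le C\mu Q$. By \eqref{ibp}, Taylor's theorem and Lemma \ref{mult} with $m=2$,
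\[
\e[Wf(W)]=\si^{-2}\e[\Gamma f'(W)]+O\big(\mu Q^2\si^{-3}+N^{-4k}\mu\si^{-1}\big).
\]
Taking $\varphi(x)=x$ in \eqref{ibp} gives $\si^2=\e\Gamma+O(N^{-2k}\mu Q)$. Now decompose $P=\Gamma$ with $\al=7/2$, and use \eqref{ibp} once more, together with Lemma \ref{mult} for $m=1$:
\[
|\cov(\Gamma,f'(W))|\le C\mu Q^2\si^{-1}+CN^{-4k}\mu Q .
\]
Combine the three estimates. Since $\si\le N^{2k}Q$, every error term in $\e[f'(W)-Wf(W)]$ is $O(\mu Q^2\si^{-3})$.
\end{proof}

\begin{exm}\label{local}
Let $H$ be connected with $v\ge2$ vertices. Let $X$ be a sum over copies of $H$ with weights in $[-1,1]$, restricted to copies whose vertices have degree at most $D$ in $G$. We have $\sum_x\pi_{ux}\le d_u$, so placing the vertices of a copy one at a time gives $Q\le CD^{v-2}$. Moreover, $\mu\le Q\sum_e\pi_e\le NQ$. Under Condition \ref{cond}, therefore,
\[
\dW(W,\mathcal N(0,1))\le CND^{3v-6}/\si^3 .
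\]
The choice $D=\De$ gives a finite sample bound for the tree counts of \cite{J20}. The two statistics of \cite{Imai} have $D\le2$.
\end{exm}

\section{A switching approach to variance lower bounds}\label{variance}

Fixing the degrees can reduce a variance drastically; the number of stars, for instance, is deterministic. The following inequality detects the fluctuations that survive, for any degree sequence.

Let $\bg=(\ga_1,\dots,\ga_j)$ be a tuple of cycles, no two of which share a pair. Put $I_\bg=\prod_iI_{\ga_i}$, $R_\bg=\prod_iR_{\ga_i}$ and $D_\bg=D_{\ga_1}\cdots D_{\ga_j}$. Repeated use of \eqref{switch} gives
\[
\e[R_\bg X]=\e[I_\bg D_\bg X],\qquad \e R_\bg=0,\qquad \e|R_\bg|=2^j\e I_\bg .
\]

\begin{thm}\label{lower}
For every $j\ge1$, summing over all such tuples with $\e I_\bg>0$,
\[
\Var X\ge\frac{1}{\big(64j(N+\De^2)\big)^j}\sum_\bg\frac{(\e[I_\bg D_\bg X])^2}{\e I_\bg}.
\]
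\end{thm}

\begin{proof}
Call the sum $\Sigma$. Put $w_\bg=\e[I_\bg D_\bg X]/\e I_\bg$ and $Z=\sum_\bg w_\bg R_\bg$. Then $\e Z=0$ and $\cov(X,Z)=\Sigma$.

Call $\bg$ and $\bg'$ \emph{linked} if every cycle of either tuple shares a pair with a cycle of the other. By \eqref{switch}, $\e[R_\bg R_{\bg'}]=0$ unless they are linked.

In any graph with degrees $\bm d$, a given pair $f$ lies in at most $8(N+\De^2)$ cycles $\ga$ with $R_\ga\ne0$. Indeed, $f$ has eight oriented positions in $\ga$. If $f$ is an edge, then so is the opposite pair, which leaves at most $N$ choices. Otherwise both adjacent pairs are edges, which leaves at most $\De^2$ choices.

Thus at most $(32j(N+\De^2))^j$ tuples $\bg'$ linked to a given $\bg$ have $R_{\bg'}\ne0$. Using $2|w_\bg w_{\bg'}|\le w_\bg^2+w_{\bg'}^2$, we obtain
\[
\e Z^2\le\big(32j(N+\De^2)\big)^j\sum_\bg w_\bg^2\e|R_\bg|=\big(64j(N+\De^2)\big)^j\,\Sigma .
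\]
The claim follows from $\Sigma^2\le\Var X\cdot\e Z^2$.
\end{proof}

\section{Subgraph counts}\label{counts}

\textbf{Additional notation.} We now consider a sequence of degree sequences, with $n\to\infty$. Let $X_H$ be the number of copies of a fixed graph $H$ in $G$, and let $W_H$ be its standardization. Put
\[
\bar d=\frac Nn,\qquad p=\frac{\bar d}n,\qquad \Psi(F)=n^{v(F)}p^{e(F)},\qquad \Phi_H=\min_{F\subset H,\ e(F)\ge1}\Psi(F),\qquad \nu=\frac1N\sum_{i=1}^nd_i^2 .
\]
A single edge has $\Psi=N$. Also, $\Phi_H\to\infty$ if and only if $np^{m(H)}\to\infty$.

\subsection{Main results}

\begin{cond}\label{comp}
For a constant $\La$:
\begin{itemize}
\item[(i)] $\bar d\to\infty$, and $\bar d/\La\le d_i\le\La\bar d$ for all $i$;
\item[(ii)] either $\bar d=o(n)$, or (T) holds with a fixed $\delta$;
\item[(iii)] $n^{-1}\sum_i(d_i-\bar d)^2\ge\bar d^{\,2}/\La$.
\end{itemize}
\end{cond}

\begin{thm}\label{rucinski}
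Let $H$ be a connected graph with at least one edge which is not a star $K_{1,s}$.
\begin{itemize}
\item[a.] Under Condition \ref{comp}, for large $n$,
\[
\e X_H\asymp\Psi(H),\qquad \Var X_H\asymp\frac{\Psi(H)^2}{\Phi_H},\qquad \dW(W_H,\mathcal N(0,1))\le\frac{C}{\sqrt{\Phi_H}} .
\]
Moreover, $X_H$ is asymptotically normal if and only if $np^{m(H)}\to\infty$.
\item[b.] If $H$ contains a triangle, the last equivalence holds without Condition \ref{comp}{\rm(iii)}.
\end{itemize}
\end{thm}

For triangles, the degrees need not be comparable.

\begin{thm}\label{triangles}
Assume Condition \ref{cond} and $\De^2\le\La N$ for a constant $\La$. The number $X_{K_3}$ of triangles is asymptotically normal if and only if $\nu\to\infty$. In that case $\e X_{K_3}\asymp\nu^3$, $\Var X_{K_3}\ge c\nu^3$, and
\[
\dW(W_{K_3},\mathcal N(0,1))\le C\nu^{-3/2}\big(1+\nu\De^2/N\big)^2 .
\]
\end{thm}

\begin{rem}
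We make three comments.
\begin{enumerate}
\item The rate in Theorem \ref{rucinski}(a) cannot be improved in general. For $H=K_3$ and $\bar d\le\sqrt n$, we have $\Var X_H\asymp\Phi_H$, and an integer-valued variable with standard deviation $\si\ge1$ has $\dW\ge c/\si$ after standardization.
\item For dense tame sequences satisfying (iii), the rate is $O(1/n)$.
\item Theorem \ref{triangles} covers uniformly integrable degree sequences with $\De=O(\sqrt n)$, such as truncated power laws of infinite variance. There the triangle count is asymptotically normal exactly when the empirical second moment diverges.
\end{enumerate}
\end{rem}

\subsection{Computing the bound}
The theorems follow from Theorem \ref{general} and the next two propositions, which are proved in Appendix \ref{appV}.

\begin{prp}\label{varH}
Under Condition \ref{comp}{\rm(i)--(ii)}, for large $n$, we have $\e X_H\asymp\Psi(H)$, and $\Var X_H\ge c\Psi(H)^2/\Psi(F)$ for every $F\subset H$ of minimum degree at least $2$. If {\rm(iii)} also holds and $H$ is as in Theorem \ref{rucinski}, then $\Var X_H\ge c\Psi(H)^2/N$.
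\end{prp}

\begin{prp}\label{varT}
Under the assumptions of Theorem \ref{triangles}, if $\nu\to\infty$, then $\e X_{K_3}\ge c\nu^3$ and $\Var X_{K_3}\ge c\nu^3$ for large $n$.
\end{prp}

We also use Janson's criterion \cite[Theorem 1]{J88}. It states that standardized variables converge in law to $\mathcal N(0,1)$ if, for some $r_0$, their cumulants of each order $r\ge r_0$ tend to zero.

\begin{proof}[Proof of Theorem \ref{rucinski}]
If $\bar d=o(n)$, then $J\le\De^2=o(N)$. So Condition \ref{cond} holds for large $n$ in either case of (ii). Since $\pi_e\asymp p$, we have $\mu\asymp\Psi(H)$. The copies of $H$ containing a set $S$ contribute $O(\Psi(H)/\Psi(S))$ to \eqref{muQ}, so $Q\le C\Psi(H)/\Phi_H$.

Deleting a pendant edge divides $\Psi$ by at least $\bar d>1$. Hence a minimizer for $\Phi_H$ is either a single edge or has minimum degree at least $2$. In case (a), Proposition \ref{varH} therefore gives $\si^2\ge c\Psi(H)^2/\Phi_H$. Theorem \ref{general} gives the matching upper bound and the rate, and hence normality when $\Phi_H\to\infty$.

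Suppose that $\Phi_H$ is bounded along a subsequence. Then the minimizer is eventually not an edge, so $\si\ge c\e X_H$ in both (a) and (b). Since $X_H\ge0$, we get $W_H\ge-1/c$, which rules out a normal limit.

It remains to prove sufficiency in (b). Along subsequences on which the minimizer is not an edge, the argument for (a) applies. Otherwise $\Phi_H=N$. Taking $F=K_3$ and using $\Psi(K_3)=\bar d^{\,3}\le N^{3/2}$, we get $\si\ge c\Psi(H)N^{-3/4}$. Hence $|\kappa_r(W_H)|\le CN^{1-r/4}\to0$ for $r\ge5$, and Janson's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}]
Here $\nu\ge1$ and $\mu\le\nu^3$. Since $\sum_x\pi_{ax}\pi_{bx}\le\nu\De^2/N$, we have $Q\le1+\nu\De^2/N\le C\nu$. If $\nu\to\infty$, then Theorem \ref{general} and Proposition \ref{varT} give the stated bounds. They also give
\[
|\kappa_r(W_{K_3})|\le C\nu^{r+2-3r/2}\to0\qquad(r\ge5),
\]
so Janson's criterion yields normality. If $\nu$ is bounded along a subsequence, then so is the variance, by Theorem \ref{general}(a). An integer-valued sequence with bounded variance is not asymptotically normal.
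\end{proof}

\section{Concluding remarks}\label{concluding}

Under Condition \ref{cond}, normal approximation of a polynomial statistic reduces to computing $\mu$ and $Q$ and bounding the variance from below. Since linear combinations of polynomials are polynomials, the same tools apply to joint distributions.

Several questions are not settled here. We standardize by the true mean and variance, and give no formula for the mean with error $o(\si)$. We do not prove the rate of Theorem \ref{general}(b) in the Kolmogorov distance. For nearly regular sequences and triangle-free $H$, the standard deviation may be smaller than $Q$, and then our bounds say nothing. Finally, it would be desirable to replace Condition \ref{cond} by a single hypothesis which also covers dense sequences with vertices of very different orders of degree.

\appendix

\section{Proof of Proposition \ref{decomp} under (S)}\label{appS}

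Put $\theta=\max\{J,16L^2\}/N$, so that $\theta\le1/2000$ for large $N$. For every vertex set $U$ with $|U|\le4L$, and all vertices $a,b$,
\begin{equation}\label{sums}
\sum_{u\in U}d_u\le\theta N,\qquad \sum_x\pi_{bx}d_x\le2\theta N,\qquad \sum_{x,y}\pi_{bx}\pi_{xy}\pi_{ya}\le2\theta d_ad_b .
\end{equation}
The first sum is at most $J$ if $|U|\le\De$, and at most $|U|^2$ otherwise. In the second, the $\De$ vertices of largest degree contribute at most $J$. The other vertices have degree at most $J/\De$, and so contribute at most $d_bJ/\De\le J$. The third bound follows from the second, using $\pi_{bx}\pi_{ya}\le d_ad_bd_xd_y/N^2$.

\subsection{Subgraph probabilities}
Let $1\le|F|\le2L$, $ab\in F$, $F'=F\setminus\{ab\}$ and $U=V(F)$. From now on, sums over $x,y$ run over distinct vertices outside $U$. Put
\[
S^+=\sum_{x,y}A_{xy}(1-A_{bx})(1-A_{ya}),\qquad S^-=\sum_{x,y}A_{bx}A_{ya}(1-A_{xy}).
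\]
Then $\sum_{x,y}R_{(a,b,x,y)}=A_{ab}S^+-(1-A_{ab})S^-$. The monomial $A_{F'}$ is free of all these cycles, so
\begin{equation}\label{balance}
\e[A_FS^+]=\e[A_{F'}(1-A_{ab})S^-].
\end{equation}
The degrees of the neighbours of any vertex sum to at most $J$. Therefore
\begin{equation}\label{Splus}
N\ge S^+\ge N-2\sum_{u\in U}d_u-2J\ge N/2,\qquad S^-\le d_ad_b .
\end{equation}
Together with the trivial bound $\e A_F\le\e A_{F'}$, this gives
\begin{equation}\label{upper}
\e A_F\le2\pi_{ab}\e A_{F'},\qquad\text{and hence}\qquad \e A_F\le2^{|F|}\pi_F\le(2/3)^{|F|}\|A_F\|_\al .
\end{equation}
This proves the first assertion of the proposition.

\subsection{One step of the decomposition}
Suppose that $1\le|F|\le L$ and $\deg_F(u)\le d_u$ for all $u$. Choose $ab\in F$ with $\pi_{ab}<1$ if there is such a pair, and arbitrarily otherwise. Put
\[
d_a'=d_a-\deg_{F'}(a),\qquad B_a=\sum_{u\in U\setminus\{a\}:\ au\notin F}A_{au},
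\]
define $d_b'$ and $B_b$ in the same way, and let $M=N+d_a'd_b'$. Then
\begin{equation}\label{Mbound}
d_a'd_b'/M\le\pi_{ab},\qquad d_ad_b/M\le2\pi_{ab}.
\end{equation}
Only the second inequality with $\pi_{ab}=1$ needs an argument. In that case every $F$-neighbour of $a$ has degree at least $N/d_a$. So $\deg_F(a)\le\theta d_a$ by \eqref{sums}, and likewise for $b$. Thus $d_a'd_b'\ge d_ad_b/2$.

Define
\begin{align*}
\Theta&=\sum_{x,y}A_{bx}A_{xy}A_{ya},\\
Z_1&=2\sum_{u\in U}d_u-2\sum_{f\subset U}A_f+\sum_{x,y}A_{xy}(A_{bx}+A_{ya}),\\
Z_2&=d_b'B_a+d_a'B_b-B_aB_b+\sum_{x\notin U}A_{ax}A_{bx}.
\end{align*}
The degree constraints give $S^+=N-Z_1+\Theta$. On the event $A_{F'}(1-A_{ab})=1$, they give $S^-=d_a'd_b'-Z_2-\Theta$. Consequently
\begin{equation}\label{step}
A_F=\frac{A_{F'}}M\sum_{x,y}R_{(a,b,x,y)}+\mT A_F,
\end{equation}
where
\[
\mT A_F=\frac{d_a'd_b'}MA_{F'}+\frac1M\Big(A_FZ_1-A_{F'}\big((1-A_{ab})Z_2+\Theta\big)\Big).
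\]

By \eqref{sums}, $|U|^2\le\theta N$, $\sum_y\pi_{xy}\le d_x$ and $\al\le4$,
\begin{align*}
\|A_FZ_1\|_\al&\le(2+\al+4\al^2)\theta N\|A_F\|_\al\le70\,\theta N\|A_F\|_\al,\\
\big\|A_{F'}\big((1-A_{ab})Z_2+\Theta\big)\big\|_\al&\le\big((1+\al)(2\al+\al^2\theta+2\al^2)+2\al^3\big)\theta d_ad_b\|A_{F'}\|_\al\\
&\le83\,\theta\al d_ad_b\|A_{F'}\|_\al .
\end{align*}
Since $\|A_F\|_\al=\al\pi_{ab}\|A_{F'}\|_\al$, it follows from \eqref{Mbound} that
\begin{equation}\label{contract}
\Big\|\mT A_F-\frac{d_a'd_b'}MA_{F'}\Big\|_\al\le236\,\theta\|A_F\|_\al,\qquad \|\mT A_F\|_\al\le\Big(\frac13+236\,\theta\Big)\|A_F\|_\al\le\frac12\|A_F\|_\al .
\end{equation}
The switching terms in \eqref{step} contribute at most
\[
\sum_{x,y}\pi_{ab}\pi_{xy}\|A_{F'}\|_\al/M\le\|A_F\|_\al
\]
to the sum in \eqref{decb}.

\subsection{Iteration}
Split $P$ into monomials. Move the constant term to $c_P$, and the monomials with $|F|>L$ to $\mE$. Discard those with $\deg_F(u)>d_u$ for some $u$, since they vanish on every graph with degrees $\bm d$. Apply \eqref{step} to the rest.

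What remains is a polynomial of degree at most $L+2\le2L$ and norm at most $\|P\|_\al/2$, to which we apply the same procedure. The resulting series converge geometrically in a finite-dimensional space. This gives \eqref{dec} and the first bound in \eqref{decb}. By \eqref{upper}, $\e|\mE|\le2(2/3)^L\|P\|_\al$, which gives the second. \qed

\section{Proof of Proposition \ref{decomp} under (T)}\label{appT}

Here $N\asymp n^2$ and $\pi_e\asymp1$, so the first assertion is immediate. Put $z_e=A_e-p_e$ and $s_e=p_e(1-p_e)$. On polynomials of bounded degree, $\|\cdot\|_\al$ is equivalent to the sum $\|\cdot\|$ of the absolute values of the coefficients in the variables $z_e$. We also use $\|\cdot\|$ for formal polynomials in the $z_e$ that are not multilinear. Their reduction by $A_e^2=A_e$ increases the norm by at most a constant factor.

Write $\e_0$ for expectation in the $\be$-model. We use the following special case of a theorem of Isaev and McKay \cite[Theorem 5.2]{IM}. Under (T), uniformly over disjoint sets of pairs $F^+,F^-$ with $|F^+|+|F^-|\le n^{1/10}$,
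\begin{equation}\label{IMeq}
\p(F^+\subset G,\ F^-\cap G=\varnothing)=(1+o(1))\prod_{e\in F^+}p_e\prod_{e\in F^-}(1-p_e).
\end{equation}

\subsection{Linearization}
The form of $p_{ij}$ gives
\[
p_{ab}p_{xy}(1-p_{bx})(1-p_{ya})=(1-p_{ab})(1-p_{xy})p_{bx}p_{ya}.
\]
Let $\tilde R_\ga$ be $R_\ga$ divided by this number. Expanding in $z$, with $Y_e=z_e/s_e$, we get
\[
\tilde R_\ga=\ell_\ga+g_\ga,\qquad \ell_\ga=Y_{ab}+Y_{xy}-Y_{bx}-Y_{ya}.
\]
Here $g_\ga$ is a multilinear polynomial in the four variables of $\ga$, with bounded coefficients and no terms of degree below $2$.

\begin{lem}\label{weights}
For every pair $e$ there are numbers $w^e_\ga$ such that $z_e=\sum_\ga w^e_\ga\ell_\ga$ on the graphs with degrees $\bm d$, and
\begin{equation}\label{spread}
\sum_\ga|w^e_\ga|\le C,\qquad \sum_{\ga\ni f}|w^e_\ga|\le C/n\quad\text{for every pair } f\ne e .
\end{equation}
\end{lem}

\begin{proof}
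Let $\bar\ell_{ab}$ be the average of $\ell_{(a,b,x,y)}$ over $x,y$. Writing the average in terms of $Y_{ab}$ and the row sums of $Y$ gives
\[
Y_{ab}=\rho\,\bar\ell_{ab}+v_a+v_b,\qquad \rho=\frac{n-3}{n-1},
\]
for some vector $v=v(G)$. Since $\sum_bs_{ab}Y_{ab}=0$, we have
\[
(Sv)_a=-\rho\sum_bs_{ab}\bar\ell_{ab},\qquad\text{where}\quad (Sv)_a=\sum_{b\ne a}s_{ab}(v_a+v_b).
\]

We claim that $\|S^{-1}\|_{\infty\to\infty}\le C/n$. Dividing row $a$ of $Su=t$ by $\sum_bs_{ab}\asymp n$ gives $u+\Pi u=t'$. Here $\Pi$ is a stochastic matrix whose off-diagonal entries are at least $c/n$. With $\osc u=\max u-\min u$, it follows that
\[
\osc u\le2\|t'\|_\infty+(1-c')\osc u,\qquad 2\|u\|_\infty\le\|t'\|_\infty+\osc u,
\]
for some $c'>0$. This proves the claim.

Solving for $v$ expresses $z_e$ as $\sum_f\omega_f\bar\ell_f$, with $\sum_f|\omega_f|\le C$ and $|\omega_f|\le C/n$ for $f\ne e$. In each average $\bar\ell_{f'}$, a given pair other than $f'$ lies in a proportion $O(1/n)$ of the cycles. This gives \eqref{spread}.
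\end{proof}

Define a polynomial map $\eps$ on vectors indexed by pairs by
\[
\eps_e(z)=-\sum_\ga w^e_\ga g_\ga(z).
\]
It satisfies $\|\eps(u)\|_\infty\le C(\|u\|_\infty^2+\|u\|_\infty^4)$ for every vector $u$.

\begin{lem}\label{small}
For every fixed integer $l\ge1$, $\e\|\eps(z)\|_\infty^{2l}\le Cn^{2-l/10}$.
\end{lem}

\begin{proof}
Fix $e$. In the $\be$-model, $\eps_e$ has conditional mean zero given $z_e$, since each of its monomials contains another variable. By \eqref{spread}, its bounded differences $c_f$, $f\ne e$, satisfy $\max_fc_f\le C/n$ and $\sum_fc_f\le C$. McDiarmid's inequality gives $\e_0\eps_e^{2l}\le Cn^{-l}$.

Sample $m=\lfloor n^{1/10}/4\rfloor$ independent cycles $\ga_i$ with probabilities proportional to $|w^e_\ga|$, independently of the graph. Put
\[
\hat\eps=-\Big(\sum_\ga|w^e_\ga|\Big)\frac1m\sum_{i=1}^m\operatorname{sgn}(w^e_{\ga_i})\,g_{\ga_i}(z).
\]
Given the graph, $\hat\eps$ is an average of $m$ independent bounded variables with mean $\eps_e$. Given the sample, it depends on at most $n^{1/10}$ pairs. By Jensen's inequality, \eqref{IMeq} and Hoeffding's inequality,
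\[
\e\eps_e^{2l}\le\e\hat\eps^{2l}\le2\e_0\hat\eps^{2l}\le C\big(m^{-l}+\e_0\eps_e^{2l}\big)\le Cn^{-l/10}.
\]
Now sum over $e$.
\end{proof}

\subsection{Iteration}
For polynomials of bounded degree, write $P\approx P'$ if, on the graphs with degrees $\bm d$,
\[
P-P'=\sum_\ga R_\ga h_\ga+P'',
\]
where $h_\ga$ is free of $\ga$, $\sum_\ga\|h_\ga\|=O(1)$, $\|P''\|=O(1/n)$, and all degrees are bounded.

For a set $F$ of boundedly many pairs, Lemma \ref{weights} gives
\[
\prod_{e\in F}z_e=\sum_{(\ga_e)_{e\in F}}\ \prod_{e\in F}w^e_{\ga_e}\big(\tilde R_{\ga_e}-g_{\ga_e}\big).
\]
If $\ga_e$ and $\ga_{e'}$ share a pair, that pair differs from at least one of $e$ and $e'$. By \eqref{spread}, the tuples in which this happens have total absolute weight $O(1/n)$. For the other tuples, expand the product. Every term except $\prod_e(-g_{\ga_e})$ is some $\tilde R_\ga$ multiplied by a polynomial free of $\ga$. We conclude that
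\begin{equation}\label{newton}
\prod_{e\in F}z_e\approx\prod_{e\in F}\eps_e(z).
\end{equation}
The same bound on overlapping tuples shows that the non-multilinear part of the formal product on the right has norm $O(1/n)$.

Let $P$ be multilinear of bounded degree, with $\|P\|\le1$. Define formal polynomials by $P^{[0]}=P$ and $P^{[i+1]}=P^{[i]}\circ\eps$. Composition with $\eps$ increases degrees and norms by bounded factors. By induction, for each fixed $i$, the non-multilinear part of $P^{[i]}$ has norm $O(1/n)$. Applying \eqref{newton} to the multilinear part gives $P^{[i]}\approx P^{[i+1]}$. Hence $P\approx P^{[i]}$.

The quadratic bound on $\eps$ shows that, at the point $z=z(G)$,
\[
|P^{[i]}(z)-P(0)|\le C\|\eps^{\circ i}(z)\|_\infty\le C\|\eps(z)\|_\infty^{2^{i-1}} .
\]
By Lemma \ref{small}, the expectation of this quantity is $O(N^{-K})$ for a sufficiently large fixed $i$.

We have now obtained \eqref{dec} and \eqref{decb}, with constant $P(0)$, apart from an additional polynomial $P''$ of bounded degree and norm $O(1/n)$. Apply the same argument to $P''$, and repeat. After $\lceil2K\rceil$ rounds the leftover polynomial has norm $O(n^{-2K})=O(N^{-K})$, and we include it in $\mE$. \qed

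\section{Proofs for Section \ref{counts}}\label{appV}

\subsection{Proof of Proposition \ref{varH}}
If $\bar d=o(n)$, put $p_e=\pi_e$. Otherwise let $p_e$ be as in (T). In both cases $p_e\asymp p$, $p_e\le1-c$ and $\De^2=O(N)$. Let $\e_0$ refer to independent edges with probabilities $p_e$. Uniformly over polynomials $P$ of bounded degree,
\begin{equation}\label{indep}
\e P=\e_0P+o(\|P\|_3).
\end{equation}
Under (T) this is \eqref{IMeq}. If $\bar d=o(n)$, then $\theta=o(1)$ and $d_a'd_b'/M\sim\pi_{ab}$ in Appendix \ref{appS}. Taking expectations in \eqref{step} and using \eqref{contract} then gives $\e A_F\sim\pi_F$, by induction on $|F|$; see also \cite{McK81}. In particular, $\e X_H\asymp\Psi(H)$.

\medskip
\emph{Subgraphs of minimum degree at least $2$.} Let $F\subset H$ be such a subgraph, with $j$ edges. Embed $F$ in $[n]$. Extend each of its edges $a_ib_i$ to a cycle $\ga_i=(a_i,b_i,x_i,y_i)$, using $2j$ distinct new vertices. This gives at least $cn^{v(F)+2j}$ tuples $\bg$, each with $\e I_\bg\asymp\e_0I_\bg\asymp p^{2j}$.

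By \eqref{D}, a copy $H'$ of $H$ contributes to $D_\bg X_H$ only if $S=H'\cap\bigcup_i\ga_i$ contains one pair, or two opposite pairs, of each cycle. The copies with a given $S$ contribute $O(\Psi(H)/\Psi(S))$ to the norm. Those with $S=F$ have a positive sign and contribute at least $c\Psi(H)/\Psi(F)$ to $\e_0D_\bg X_H$.

Consider any other $S$. Suppose that $t$ cycles supply two pairs, and that the pairs supplied by the other cycles contain $l$ new vertices in total. Then $t+l\ge1$. Each of these $l$ vertices replaces one endpoint of one edge of $F$. Since $F$ has minimum degree at least $2$, at most $l/2$ vertices of $F$ are missing from $S$. Hence
\[
\Psi(S)/\Psi(F)\ge(n^2p)^t\,n^{\lceil l/2\rceil}\ge n ,
\]
and these sets $S$ are negligible.

Under $\e_0$, the variables $I_\bg$ and $D_\bg X_H$ are independent. So \eqref{indep} gives $\e[I_\bg D_\bg X_H]\ge cp^{2j}\Psi(H)/\Psi(F)$. By Theorem \ref{lower},
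\[
\Var X_H\ge cN^{-j}n^{v(F)+2j}p^{2j}\,\frac{\Psi(H)^2}{\Psi(F)^2}=c\,\frac{\Psi(H)^2}{\Psi(F)} .
\]

\medskip
\emph{A single edge.} By Condition \ref{comp}(i) and (iii), at least $cn^4$ cycles $\ga=(a,b,x,y)$ satisfy $d_a-d_x\ge c\bar d$ and $d_b-d_y\ge c\bar d$. For such a cycle and every vertex $w$ outside it,
\begin{equation}\label{mono}
p_{aw}-p_{xw}\ge cp,\qquad p_{bw}-p_{yw}\ge cp .
\end{equation}
This is clear if $p_e=\pi_e$. Under (T), the $\lambda_i$ are bounded above and below. The differences
\[
p_{aw}-p_{xw}=\frac{\lambda_w(\lambda_a-\lambda_x)}{(1+\lambda_a\lambda_w)(1+\lambda_x\lambda_w)},\qquad w\ne a,x,
\]
therefore have a common sign and comparable sizes. They sum to $d_a-d_x$, which proves \eqref{mono}.

We have $\|D_\ga X_H\|_3=O(\Psi(H)/N)$. Copies of $H$ containing more than two vertices of $\ga$ contribute only $o(\Psi(H)/N)$ to this norm. The remaining copies contribute to $\e_0D_\ga X_H$ exactly
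\[
\frac1{\operatorname{aut}(H)}\sum_{(u,v)}\sum_\psi\Big(\prod_{f\in E(H-u-v)}p_{\psi(f)}\Big)\big(\Pi_u(a)-\Pi_u(x)\big)\big(\Pi_v(b)-\Pi_v(y)\big).
\]
Here $(u,v)$ runs over the oriented edges of $H$, and $\psi$ runs over the injections of $V(H)\setminus\{u,v\}$ into $[n]\setminus\{a,b,x,y\}$. The factor $\Pi_u(i)$ is the product of $p_{i\psi(w)}$ over the neighbours $w\ne v$ of $u$, and $\Pi_v(i)$ is defined symmetrically.

By \eqref{mono}, all terms are nonnegative. Since $H$ is connected and not a star, it has an edge $uv$ with both endpoints of degree at least $2$. For this edge every term is at least $cp^{e(H)-1}$. Hence $\e_0D_\ga X_H\ge c\Psi(H)/N$, and \eqref{indep} gives $\e[I_\ga D_\ga X_H]\ge cp^2\Psi(H)/N$. Theorem \ref{lower} with $j=1$ now yields
\[
\Var X_H\ge cN^{-1}n^4p^2\,\frac{\Psi(H)^2}{N^2}=c\,\frac{\Psi(H)^2}N . \qed
\]

\subsection{Proof of Proposition \ref{varT}}
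Use the tuples $\bg$ from the preceding proof, with $F=H=K_3$. Every set $S\ne F$ considered there has more than three vertices, so $D_\bg X_{K_3}=1$. Theorem \ref{lower} therefore gives
\begin{equation}\label{Tlow}
\Var X_{K_3}\ge cN^{-3}\sum_\bg\e I_\bg .
\end{equation}

Under (T), the estimate \eqref{IMeq} shows that the sum has order $n^9$ and that $\e X_{K_3}\asymp n^3$. Since $\nu\asymp n$ and $N\asymp n^2$, both claims follow.

Now assume (S). The bound $S^+\ge N/2$ in \eqref{Splus} holds for any set $U$ of at most seven vertices containing $a$ and $b$. Apply it three times, with $U$ the set of vertices already used. Each triangle of $G$ then extends to at least $(N/2)^3$ tuples with $I_\bg=1$. By \eqref{Tlow}, $\Var X_{K_3}\ge c\e X_{K_3}$.

It remains to bound the mean. Let $F$ be a nonempty subset of a triangle whose three vertices have degree at least $20$, and use the notation of Appendix \ref{appS}. We have
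\[
S^-\ge(d_a-2)(d_b-2)-d_a-\Theta .
\]
By \eqref{upper} and \eqref{sums}, $\e[A_{F'}\Theta]\le16\theta d_ad_b\e A_{F'}$. Thus $\e[A_{F'}S^-]\ge\frac12d_ad_b\e A_{F'}$. From \eqref{balance} and \eqref{Splus},
\[
(N+d_ad_b)\e A_F\ge\tfrac12d_ad_b\e A_{F'} .
\]
Since $d_ad_b\le\La N$, a triple $u,v,w$ of vertices of degree at least $20$ forms a triangle with probability at least $c\,d_u^2d_v^2d_w^2/N^3$.

Vertices of degree below $20$ contribute at most $20$ to $\nu$, and any single vertex contributes at most $\La$. Summing over triples of distinct vertices gives
\[
\e X_{K_3}\ge c(\nu-20-2\La)^3\ge c'\nu^3
\]
for large $n$. \qed

\end{document}
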